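\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Genericity of the Spectral Gap in Spin Chains]{Density and Genericity of the Spectral Gap in Quantum Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum spin chains with an arbitrary bounded interaction of finite range. No frustration freeness, symmetry or translation invariance is assumed. For each small $\eps$ we construct a perturbation of local strength at most $\eps$ and of range polynomial in $1/\eps$, after which the chain has exactly one ground state and a spectral gap of order $\eps$. The perturbation is periodic if the chain is, and the gap survives all further perturbations of sufficiently small surface energy. As a result, the interactions with a unique gapped ground state contain an open dense set in the surface energy norm. The main step shows that the two sides of any chain can be made exactly uncorrelated across a window of length polynomial in $1/\delta$ at a total energy cost $\delta$.
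\end{abstract}

\maketitle

\section{Introduction}

A spectral gap above the ground state underlies much of the theory of quantum lattice systems. It enters the definition of a quantum phase, and in one dimension it implies the area law \cite{Hastings,AKLV} and the split property \cite{Matsui}. It is therefore natural to ask whether a typical Hamiltonian has a gap, see Question 1 in \cite{HL}. We answer this question for spin chains, with ``typical'' understood in the topological sense.

The classical mechanism which opens a gap in one dimension is due to Peierls \cite{Peierls}. For instance, the spin-$1/2$ chain
\begin{equation}\label{E:XX}
\sum_x \left(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\right)+\eps\sum_x(-1)^xS^3_x
\end{equation}
is equivalent to free fermions with the bands $\pm(\cos^2k+\eps^2)^{1/2}$. The weak periodic field couples the left and right moving waves at the Fermi points, and a gap of order $\eps$ appears. For a general interaction there are no such waves to couple, and it is not clear that a small perturbation can open a gap at all. In fact, a renormalization group analysis in \cite{PMN} predicts one dimensional ``perfect metals'' for which all weak gap opening perturbations are irrelevant.

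The rigorous results on typical Hamiltonians point in two directions. Gaps are generic for translation invariant qubit chains with rank one interactions \cite{BG}. They occur with positive or high probability for translation invariant random projections of small rank \cite{Lemm,JL,HL}. All these models are frustration free. In contrast, independent random interactions are almost surely gapless for large classes of distributions \cite{Movassagh}. Moreover, the presence of a gap is undecidable for translation invariant chains \cite{BCLP}, although for the particular family of \cite{BCLP} it becomes decidable after an arbitrarily small perturbation \cite{CL}. We know of no earlier result which produces a gap near an \emph{arbitrary} chain.

\bigskip

Our setting is the following. Each site $x\in\Z$ carries the space $\cH_x=\C^d$, $d\geq2$. An \emph{interaction} $\Phi$ assigns to each finite interval $X\subset\Z$ a self-adjoint operator $\Phi_X$ on $\cH_X:=\bigotimes_{x\in X}\cH_x$. Its \emph{range} is $\sup\{|X|:\Phi_X\neq0\}$, and its size is measured by
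\begin{equation}\label{E:norm}
\|\Phi\|_p:=\sup_{x\in\Z}\sum_{X\ni x}|X|^p\|\Phi_X\|,\qquad p\geq0.
\end{equation}
The local strength $\|\Phi\|_0$ bounds the total interaction across any cut. Such a bounded surface energy is the classical condition for uniqueness of thermal states in one dimension \cite{Araki,Kishimoto}. We show that every bounded finite range $\Phi$ acquires a unique ground state and a gap of order $\eps$ under some perturbation $V$ with $\|V\|_0\leq\eps$ and with range polynomial in $1/\eps$ (Theorem \ref{T:main}). Thus the conclusion drawn from \eqref{E:XX} holds for every chain. We deduce that gapped interactions are generic with respect to $\|\cdot\|_p$ for all small $p\geq 0$ (Theorem \ref{T:generic}). The range of $V$ is allowed to grow as $\eps\to0$, and we make no claim about genericity within a fixed range.

The new ground state is produced by two layers of block unitaries. Local approximations of ground states by shallow circuits or by matrix product states were constructed in \cite{DB,Huang} under a gap, a clustering or an area law assumption. None of these is available here, and we approximate only the energy. We first bound the entanglement of a low energy vector using the polynomial filter of Arad, Kitaev, Landau and Vazirani \cite{AKLV}. This does not remove long range correlations. They are removed by measuring a distant part of the chain and attaching a new one in its place, and the main observation is that this can be done at almost no cost in energy. The gap is then obtained by an averaging over intervals in the manner of Knabe \cite{Knabe}. For its stability we adapt the interval by interval conjugation of Fr\"ohlich and Pizzo \cite{FP}. An adaptation is needed because stability theorems like those in \cite{MZ,FP,LL} require more than smallness of $\|\cdot\|_0$.

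\subsection{The Organization of the Paper}

Section \ref{S:setting} defines ground states, finite segments and the class of trial states. Section \ref{S:formal} explains formally which property of a trial state leads to a gap. The two theorems are stated and proved in Section \ref{S:main}. After two basic tools in Section \ref{S:tools}, the splitting estimate is proved in Section \ref{S:split}. The perturbation is built for general chains in Section \ref{S:general} and for periodic ones in Section \ref{S:periodic}, and Section \ref{S:stab} treats its stability. Section \ref{S:discuss} comments on the scope of the results, and Section \ref{S:ex} contains examples.

\section{Ground states and segments; choice of the trial states}\label{S:setting}

If $\|\Phi\|_0<\infty$, then $[\Phi,a]:=\sum_X[\Phi_X,a]$ converges in norm for each local (i.e.\ finitely supported) operator $a$. A state $\omega$ of the quasi-local algebra is a \emph{ground state} if $\omega(a^*[\Phi,a])\geq0$ for all local $a$, see \cite{BR}. It has \emph{gap at least} $\gamma$ if
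\begin{equation}\label{E:gap}
\omega(a^*[\Phi,a])\geq\gamma\left(\omega(a^*a)-|\omega(a)|^2\right)\quad\text{for all local }a.
\end{equation}
For finite range this says that zero is a simple eigenvalue of the GNS Hamiltonian and that there is no spectrum in $(0,\gamma)$. We call $\Phi$ \emph{$\gamma$-gapped} if it has exactly one ground state and this state satisfies \eqref{E:gap}. These notions do not change if terms are regrouped or constants are added to them. We write $\equiv$ for equality up to such changes.

Most of the analysis takes place in finite dimensions. An \emph{$n$-segment} is an operator
\begin{equation}\label{E:segment}
H=H_A+\sum_{x=0}^nh_x+H_B\quad\text{on}\quad A\otimes\cH_{[1,n]}\otimes B.
\end{equation}
The \emph{ends} $A$ and $B$ are arbitrary finite dimensional Hilbert spaces, which we regard as the sites $0$ and $n+1$. Each $h_x$ is self-adjoint, acts on the sites $x,x+1$ and has norm at most one. The self-adjoint operators $H_A$, $H_B$ act on the ends and are not subject to any bound. We denote the lowest eigenvalue by $E(H)$ and write $\la H\ra_\psi:=\la\psi,H\psi\ra$.

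To \emph{restrict} the segment to a subspace $A'\subset A\otimes\cH_{[1,k]}$ means to compress $H$ to $A'\otimes\cH_{[k+1,n]}\otimes B$. The result is an $(n-k)$-segment with left end $A'$. The increase of $E$ is the \emph{cost} of the restriction. The same can be done on the right. In particular, sites can be moved into an end at no cost.

Reduced density matrices are called marginals, $\|\cdot\|_1$ is the trace norm and $S$ is the von Neumann entropy. We use two standard facts, see \cite{Watrous}. By Pinsker's inequality, a convex combination $\rho=\sum_ip_i\sigma^i$ of density matrices satisfies
\begin{equation}\label{E:Pinsker}
S(\rho)-\sum_ip_iS(\sigma^i)\geq\tfrac12\sum_ip_i\|\sigma^i-\rho\|_1^2.
\end{equation}
Next, let a unit vector $\psi\in\cH\otimes\cH'$ have the marginal $\tau$ on $\cH$, and let $\rho$ be a density matrix on $\cH$ of rank at most $\dim\cH'$. By Uhlmann's theorem and the Fuchs--van de Graaf inequality there is a unit vector $\psi'\in\cH\otimes\cH'$ with marginal $\rho$ and
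\begin{equation}\label{E:Uhlmann}
\|\psi-\psi'\|^2\leq\|\tau-\rho\|_1.
\end{equation}

To define the trial states, divide $\Z$ into consecutive \emph{blocks} of $2\ell$ sites. Block $j$ has a left half $l_j$ and a right half $r_j$, and \emph{cell} $j$ is $r_j\cup l_{j+1}$. A \emph{configuration} is a sequence $(U_j,\phi_j)_{j\in\Z}$, where $U_j$ is a unitary on block $j$ and $\phi_j$ is a unit vector on cell $j$. It defines the state
\begin{equation}\label{E:ansatz}
\Big(\bigotimes_jU_j\Big)\Psi,\qquad\Psi:=\bigotimes_j\phi_j.
\end{equation}
States of this form are known as renormalization fixed points of matrix product states \cite{VCLRW}. We always conjugate by $\bigotimes_jU_j$, so that the trial state becomes the product $\Psi$.

Let $\cF_0:=\{a\Psi:a\text{ local}\}$, a dense subspace of the GNS space of $\Psi$. For a set $I$ of cells let $\phi_I:=\bigotimes_{j\in I}\phi_j$, let $P_I$ be the projection onto $\phi_I$ (tensored with the identity), and put
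$$N_j:=1-P_j,\qquad N_I:=\sum_{j\in I}N_j,\qquad N:=N_\Z.$$
A self-adjoint operator $g$ supported in a finite set $I$ is \emph{null} if $g\phi_I=0$. In this case
\begin{equation}\label{E:null}
g=(1-P_I)g(1-P_I)\quad\text{and}\quad\pm g\leq\|g\|(1-P_I)\leq\|g\|N_I.
\end{equation}
Inequalities between infinite sums of null operators are meant as forms on $\cF_0$.

\section{Formal Construction of the Perturbation}\label{S:formal}

Any chain can be given a gap by deleting every $2\ell$-th bond and favoring one ground state in each block. This changes the energy per site only by $O(1/\ell)$. It is, however, not small in the norm \eqref{E:norm}, because each deleted bond has size $O(1)$.

A term which is small in \eqref{E:norm} for every $\ell$ is $\eps N$. It makes $\Psi$ a gapped ground state provided the Hamiltonian satisfies, after subtraction of a constant and a small correction,
\begin{equation}\label{E:formal}
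H\Psi=0,\qquad H\geq-\tfrac{\eps}{2}N.
\end{equation}
Hence a change of $\Psi$ in $m$ cells must not gain more energy than about $\eps m$. For a product of block ground states the possible gain is in general of order one at each cut, however long the blocks are. The role of the unitaries $U_j$ is to reduce this gain to $o(1)$. Once this is achieved, $\Psi$ is locally almost a minimizer and thus almost an eigenvector, and the defect can be cancelled by a small local term.

\section{Rigorous Construction of a Gapped Interaction}\label{S:main}

Two points were left open in Section \ref{S:formal}. One is the existence of a trial state with a small gain per cell. The other is that the Hamiltonian of a block has norm of order $\ell$, which is too large for the passage from almost minimizers to almost eigenvectors. We deal with the latter by truncating the block energies.

We use the following assumptions.
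\begin{itemize}
\item[(H1)] $\Phi$ is a nearest neighbor interaction, whose terms $h_x:=\Phi_{\{x,x+1\}}$ satisfy $\|h_x\|\leq1$.
\item[(H2)] $\Phi$ is periodic, i.e.\ invariant under some nonzero translation.
\end{itemize}

\begin{theorem}\label{T:main}
There are an absolute constant $\kappa$ and a constant $c=c(d)$ with the following property. Assume (H1) and let $\eps\in(0,1]$. Then there is an interaction $V$ with $\|V\|_0\leq\eps$ and range at most $c\eps^{-\kappa}$ such that
\begin{itemize}
\item[(i)] $\Phi+V$ is $\frac\eps5$-gapped, and its ground state has the form \eqref{E:ansatz} with $\ell\leq c\eps^{-\kappa}$;
\item[(ii)] $\Phi+V+W$ is $\frac\eps{10}$-gapped for every interaction $W$ with $\|W\|_0\leq\varrho$, where $\varrho>0$ depends only on $d$ and $\eps$.
\end{itemize}
If also (H2) holds, then $V$ can be chosen periodic and such that on all sufficiently long rings compatible with the common period the lowest eigenvalue of $\Phi+V$ is simple and the gap above it is at least $\eps/5$.
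\end{theorem}

The proof gives $\kappa=1156$, which we have not tried to optimize. Let $\cB_p$ be the closure in $\|\cdot\|_p$ of the bounded finite range interactions, and let $\cB_p^{\rm per}$ be the closure of the periodic ones among them.

\begin{theorem}\label{T:generic}
Let $0\leq p<1/\kappa$. In each of the Banach spaces $\cB_p$ and $\cB_p^{\rm per}$ the interactions which are $\gamma$-gapped for some $\gamma>0$ contain an open dense set.
\end{theorem}

Below $C$ denotes absolute constants and $c$ denotes constants depending only on $d$. In particular, no constant depends on the ends of a segment.

\subsection{Restriction of the Ends, Regluing}\label{S:tools}

The first lemma replaces an end by a space of bounded dimension. The rank count and the use of an optimal product vector are taken from \cite{AKLV}. We include the proof because no gap is assumed here.

\begin{lemma}\label{L:rank}
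There is $c$ such that the following holds with $\nu(\eta):=\lceil c\eta^{-2}\rceil$, $\eta\in(0,\frac12]$. Every $n$-segment with $n\geq\nu(\eta)$ can be restricted at cost at most $\eta$ to a subspace $A'\subset A$ with $\log\dim A'\leq\nu(\eta)$ on which $H_A\leq E(H_A)+\nu(\eta)$. The same holds for $B$.
\end{lemma}
\begin{proof}
It suffices to achieve the cost $3\eta$. Let $s:=\lceil c_1\eta^{-3/2}\rceil\geq4$ with a large $c_1=c_1(d)$. After moving sites into $B$ we have $n=s+1$.

Write $H=H_A+h_0+H'$ and normalize $E(H_A)=E(H')=0$. Let $P$ be the spectral projection of $H_A$ for $[0,s]$ and let $E_P\leq1$ be the lowest eigenvalue after restriction to its range. For a unit vector $\psi$ and $t:=\|(1-P)\psi\|$ we have
$$\la H\ra_\psi\geq E_P(1-t^2)+(s-1)t^2-2t\geq E_P-\frac1{s-2}.$$
We restrict both ends in this way at the total cost $2/(s-2)\leq\eta$. Now the spectrum of $H$ lies in $[E,E+5s]$, where $E:=E(H)$. A rescaled Chebyshev polynomial $f$ of degree $q:=s^2$ satisfies $f(E)=1$ and
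$$|f|\leq\Delta:=2\exp\big(-2q\sqrt{\eta/(5s)}\big)\quad\text{on }[E+\eta,E+5s].$$

We claim that $f(H)$ multiplies the Schmidt rank between $A$ and the rest by at most $D:=(q+1)^{4s+2}d^{4s}$. Put $H(z):=H+\sum_{i=1}^s(z_i-1)h_i$. For $j\leq q$ the power $H^j$ is the sum of the at most $(q+1)^s$ coefficients of the monomials $z_1^{k_1}\cdots z_s^{k_s}$ in $H(z)^j$. For each monomial there is an $i$ with $k:=k_i\leq s$. Let the other variables run through the roots of unity of order $q+1$. This writes the coefficient as a linear combination of $(q+1)^{s-1}$ operators, each of which is the coefficient of $z_i^k$ in some $(L+R+z_ih_i)^j$. Here $L$ acts on the sites $\leq i$ and $R$ on the sites $>i$. Each such operator is a linear combination of at most $(q+1)^{2s+2}$ words $L^{a_0}R^{b_0}h_i\cdots h_iL^{a_k}R^{b_k}$. A word multiplies the Schmidt rank at the bond $(i,i+1)$ by at most $d^{2s}$. Moving the cut from $A$ to this bond and back gives another factor $d^{2s}$. Summation over $j$ proves the claim.

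Let $\Omega$ be a unit ground vector, and let $\chi$ maximize $\mu:=|\la\Omega,\chi\ra|>0$ among unit vectors which are products between $A$ and the rest. The Schmidt decomposition of $f(H)\chi$ gives
$$\mu=|\la\Omega,f(H)\chi\ra|\leq\mu\sqrt D\,\|f(H)\chi\|.$$
Hence $\psi:=f(H)\chi/\|f(H)\chi\|$ has energy at most $E+\eta+5sD\Delta^2$. Since $\log D\leq cs\log s$ and $\sqrt{s\eta}\geq c_1^{1/3}s^{1/6}$, this is at most $E+2\eta$ for large $c_1$. We take for $A'$ the support of the marginal of $\psi$ on $A$, and note that $s\log s\leq c\eta^{-2}$.
\end{proof}

A complete measurement of $B$ disturbs the bond $h_n$ and can cost energy of order one. The next lemma shows that its effect on $A$ can be reproduced much more cheaply. The proof uses a variational form of the monotonicity of resolvents of relative modular operators, a tool from the theory of relative entropy \cite{Kosaki,Petz,CV}.

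\begin{lemma}\label{L:glue}
Let $\psi$ be a unit vector of an $n$-segment, $n\geq1$, and let $(e_i)$ be an orthonormal basis of $B$. Write $\psi=\sum_i\sqrt{p_i}\,v_i\otimes e_i$ with unit vectors $v_i$, omitting the terms with $p_i=0$. There are unit vectors $\psi^i\in A\otimes\cH_{[1,n]}\otimes B$ such that $\psi^i$ has the same marginal on $A$ as $v_i$, and
$$\sum_ip_i\la H\ra_{\psi^i}\leq\la H\ra_\psi+\frac{4+\log\dim B}{\sqrt n}.$$
\end{lemma}
\begin{proof}
For $0\leq z\leq n$ let $\rho_z$ and $\sigma^i_z$ be the marginals of $\psi$ and $v_i$ on the sites $[0,z]$, so that $\rho_z=\sum_ip_i\sigma_z^i$. With inverses taken on the support, define
$$\psi_z^i:=(\sigma_z^i)^{1/2}\rho_z^{-1/2}\psi.$$
This vector has the marginal $\sigma_z^i$ on $[0,z]$. For an operator $b$ on $[z+1,n+1]$ we have
$$\sum_ip_i\la b\ra_{\psi^i_z}=\sum_ip_i\la\psi,\rho_z^{-1/2}\sigma_z^i\rho_z^{-1/2}b\psi\ra=\la b\ra_\psi.$$
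Thus on average over $i$ every term of $H$ except $h_z$ has the same expectation in $\psi_z^i$ as in $\psi$. For $z<n$ the term $h_z$ has the correct average in $\psi^i_{z+1}$. Therefore
\begin{equation}\label{E:glue1}
\sum_ip_i\la H\ra_{\psi_z^i}\leq\la H\ra_\psi+2\sum_ip_i\|\psi^i_{z+1}-\psi^i_z\|.
\end{equation}

Fix $i$ and drop it from the notation. For $t>0$ let $q_z(t)$ be the minimum of
$$\Tr(\sigma_naa^*)+t\|(1-a)\psi\|^2$$
over operators $a$ on $[0,z]$. The Euler equation is $\sigma_za+ta\rho_z=t\rho_z$. In terms of the spectral decompositions $\sigma_z=\sum_{s\geq0}sP_s$ and $\rho_z=\sum_{r>0}rQ_r$, a minimizer and the minimum are
$$a_z(t)=\sum_{s,r}\frac{tr}{s+tr}P_sQ_r,\qquad q_z(t)=\sum_{s,r}\frac{trs}{s+tr}\Tr(P_sQ_r).$$
Since $\int_0^\infty t^{-1/2}s(s+tr)^{-1}dt=\pi\sqrt{s/r}$, we get
\begin{equation}\label{E:glue2}
\psi_z=\frac1\pi\int_0^\infty t^{-1/2}(1-a_z(t))\psi\,dt.
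\end{equation}
The trial operator $a=t/(1+t)$ shows $q_z(t)\leq\min(t,1)$. From $trs/(s+tr)\geq s-s^2/(tr)$ and $p\sigma_z\leq\rho_z$ we obtain
$$q_z(t)\geq1-t^{-1}\Tr(\sigma_z^2\rho_z^{-1})\geq1-(pt)^{-1}.$$
We minimize one quadratic functional over increasing linear spaces. Hence, by Pythagoras' theorem, $t\|(a_{z+1}(t)-a_z(t))\psi\|^2\leq q_z(t)-q_{z+1}(t)$, and so
$$t\sum_{z=0}^{n-1}\|(a_{z+1}(t)-a_z(t))\psi\|^2\leq\min\big(t,1,(pt)^{-1}\big).$$
Minkowski's inequality in \eqref{E:glue2} now yields
$$\Big(\sum_{z=0}^{n-1}\|\psi_{z+1}-\psi_z\|^2\Big)^{1/2}\leq\frac1\pi\int_0^\infty\min\big(t,1,(pt)^{-1}\big)^{1/2}\frac{dt}t=\frac{4+\log(1/p)}\pi.$$
By the Cauchy--Schwarz inequality and $\sum_ip_i\log(1/p_i)\leq\log\dim B$, the mean over $z$ of the last term in \eqref{E:glue1} is at most $2(4+\log\dim B)/(\pi\sqrt n)$. We take $\psi^i:=\psi_z^i$ for the best $z$.
\end{proof}

\subsection{Splitting of a Segment}\label{S:split}

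We first find a subspace of the left part of a segment on which the marginal on $A$ varies little. The argument rests on the fact that conditioning on a correlated measurement lowers the entropy, which was used for product approximations in \cite{BHarrow}.

\begin{lemma}\label{L:forget}
There is $c$ such that the following holds with $n_1(\eta):=\lceil c\eta^{-22}\rceil$, $\eta\in(0,\frac12]$. Every $n$-segment with $n\geq n_1(\eta)$ and $\log\dim A\leq\nu(\eta)$ can be restricted at cost at most $4\eta$ to a subspace $A'\subset A\otimes\cH_{[1,n_1(\eta)]}$ such that the marginals on $A$ of any two unit vectors in $A'$ differ by at most $1$ in trace norm.
\end{lemma}
\begin{proof}
We may assume $n=n_1(\eta)\geq\nu:=\nu(\eta)$. Restrict $B$ by Lemma \ref{L:rank} at cost at most $\eta$, and let $E$ be the new lowest eigenvalue. Let $\psi$ minimize
$$\la H\ra_\psi+\lambda S(\rho_A),\qquad\lambda:=\eta/\nu,$$
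over unit vectors, where $\rho_A$ is the marginal of $\psi$ on $A$. Since $0\leq S\leq\nu$, we have $\la H\ra_\psi\leq E+\eta$. Take any orthonormal basis of $B$ and compare $\psi$ with the vectors $\psi^i$ of Lemma \ref{L:glue}. With $\sigma_A^i$ the marginal of $v_i$ on $A$, minimality and \eqref{E:Pinsker} give
\begin{equation}\label{E:Holevo}
\frac\lambda2\sum_ip_i\|\sigma_A^i-\rho_A\|_1^2\leq\frac{4+\nu}{\sqrt n}.
\end{equation}

For $e\in B$ let $\psi(e)\in A\otimes\cH_{[1,n]}$ be the partial inner product of $e$ with $\psi$. Call a unit vector $e$ \emph{bad} if $\psi(e)\neq0$ and the marginal of $\psi(e)/\|\psi(e)\|$ on $A$ is at distance more than $\frac12$ from $\rho_A$. Let $Q$ project onto the span of a maximal orthonormal family of bad vectors. Completing the family to a basis, we get from \eqref{E:Holevo}
$$\|Q\psi\|^2\leq\frac{8\nu(4+\nu)}{\eta\sqrt n}\leq\frac{\eta^2}{4(\nu+2)^2}$$
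if the constant in $n_1$ is large. Put $A':=\{\psi(e):Qe=0\}$. By maximality all unit vectors of this subspace have marginals within $\frac12$ of $\rho_A$.

It remains to estimate the energy of $\psi':=(1-Q)\psi\in A'\otimes B$. Write $H=H_L+h_n+H_B$ and normalize $E(H_L)=E(H_B)=0$. Then $|E|\leq1$ and $\|h_n+H_B-E\|\leq\nu+2$. As $H_L\geq0$ commutes with $Q$,
$$\la\psi',(H-E)\psi'\ra\leq\la H-E\ra_\psi+2(\nu+2)\|Q\psi\|\leq2\eta\leq3\eta\|\psi'\|^2.\qedhere$$
\end{proof}

Small classical correlations between two large systems do not imply that their state is close to a product, see \cite{BH}. We overcome this by iterating Lemma \ref{L:forget} until the correlations are small compared with the inverse dimension of $A$.

\begin{lemma}\label{L:decouple}
Let $\delta\in(0,\frac12]$ and $n\geq c\delta^{-68}$ with $c$ large enough. Every $n$-segment has a unit vector $\psi$ with $\la H\ra_\psi\leq E(H)+\delta$ whose marginals satisfy
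$$\|\rho_{AB}-\rho_A\otimes\rho_B\|_1\leq\delta,\qquad\operatorname{rank}\rho_A,\ \operatorname{rank}\rho_B\leq d^{n/2}.$$
\end{lemma}
\begin{proof}
It suffices to achieve the energy $E(H)+7\delta$. Put
$$m:=\lceil3\nu(\delta)+2\log(4/\delta)\rceil\leq c\delta^{-2},\qquad\eta:=\delta/m.$$
We need $n\geq mn_1(\eta)+3\nu(\eta)$, and the right hand side is at most $c\delta^{-68}$. First restrict both ends by Lemma \ref{L:rank} to dimension at most $e^{\nu(\delta)}\leq d^{n/2}$. This costs at most $2\delta$. Call the new left end $A_0$.

Now apply Lemma \ref{L:forget} followed by Lemma \ref{L:rank}, both with the parameter $\eta$, and do this $m$ times. The total cost is at most $5m\eta=5\delta$. We obtain left ends $A_1,\dots,A_m$ with $\log\dim A_j\leq\nu(\eta)$, where $A_j$ is a subspace of the tensor product of $A_{j-1}$ with $n_1(\eta)$ sites. The partial trace $T_j$ from operators on $A_j$ to operators on $A_{j-1}$ maps any two density matrices to density matrices at distance at most $1$. A traceless self-adjoint $F$ is $\frac12\|F\|_1$ times a difference of density matrices. Hence $\|T_jF\|_1\leq\frac12\|F\|_1$.

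Let $\psi$ be a ground vector of the final segment. For a self-adjoint $b$ on $B$ with $\|b\|\leq1$ the operator $F:=\Tr_B[(\rho_{A_mB}-\rho_{A_m}\otimes\rho_B)b]$ is traceless and self-adjoint with $\|F\|_1\leq2$. Thus
$$\big\|\Tr_B[(\rho_{AB}-\rho_A\otimes\rho_B)b]\big\|_1=\|T_1\cdots T_mF\|_1\leq2^{1-m}.$$
For general $b$ with $\|b\|\leq1$ the bound doubles. An operator of norm one on $A_0\otimes B$ is a matrix with at most $e^{2\nu(\delta)}$ such entries $b$. By duality $\|\rho_{AB}-\rho_A\otimes\rho_B\|_1\leq4e^{2\nu(\delta)}2^{-m}\leq\delta$.
\end{proof}

Next we truncate the energy in the interior of a segment. Let $n\geq2$ and $M\geq14$. Let $K\geq0$ be $\sum_{x=1}^{n-1}h_x$ minus its lowest eigenvalue, and let $\Pi$ be the spectral projection of $K$ for $[0,M]$. We shift $H$ and define $H^M$ so that
$$H=H_A+H_B+h_0+h_n+K,\qquad H^M:=H_A+H_B+h_0+h_n+\min(K,M)$$
with $E(H_A)=E(H_B)=0$. Then $E(H^M)\leq E(H)\leq2$. Tail estimates of the following kind go back to \cite{AKLV,AKL}.

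\begin{lemma}\label{L:tail}
Let $14\leq M\leq\infty$. Each unit vector $\psi$ in the spectral subspace of $H^M$ for $(-\infty,E(H^M)+1]$ satisfies $\|e^{K/4}\psi\|^2\leq2e^7$.
\end{lemma}
\begin{proof}
The $j$-fold commutator of $K$ with $h_0$ is supported in $[0,j+1]$, which meets at most $j+1$ terms of $K$. Hence its norm is at most $2^jj!$. With $J:=e^{K/4}$ this gives $\|Jh_0J^{-1}\|\leq2$, and likewise for $h_n$.

Let $\psi$ maximize $\mu:=\|J\psi\|^2$ on the unit sphere of the spectral subspace. The projection of $J^2\psi$ onto this subspace is $\mu\psi$. Therefore
$$3\mu\geq\mu\la H^M\ra_\psi=\operatorname{Re}\la J\psi,JH^M\psi\ra\geq\la J\psi,\min(K,M)J\psi\ra-4\mu.$$
By Markov's inequality at least half of $\|J\psi\|^2$ comes from the spectral subspace $K\leq14$. Hence $\mu/2\leq e^7$.
\end{proof}

We can now prove the central estimate. From here on $\delta\in(0,\frac1{50}]$, and
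\begin{equation}\label{E:param}
\ell:=\lceil c\delta^{-68}\rceil,\qquad M:=14+2\log(1/\delta),\qquad\delta_1:=C_1M\delta^{1/4},
\end{equation}
where $c$ comes from Lemma \ref{L:decouple} and $C_1$ is a large absolute constant.

\begin{proposition}\label{P:split}
For every $2\ell$-segment there are a unitary $U$ on $\cH_{[1,2\ell]}$ and unit vectors $\alpha\in A\otimes\cH_{[1,\ell]}$, $\beta\in\cH_{[\ell+1,2\ell]}\otimes B$ such that $\psi_*:=U(\alpha\otimes\beta)$ satisfies
$$\Pi\psi_*=\psi_*\qquad\text{and}\qquad\la H^M\ra_{\psi_*}\leq E(H^M)+\delta_1.$$
\end{proposition}
\begin{proof}
Note that $e^{7-M/2}=\delta$. Lemma \ref{L:tail} for a ground vector of $H^M$ and the bound $H-H^M\leq e^{(K-M)/2}$ give $E(H)\leq E(H^M)+2\delta$.

Let $\psi$ be the vector of Lemma \ref{L:decouple}. Its component with energy above $E(H)+1$ has norm at most $\sqrt\delta$. Applying Lemma \ref{L:tail} with $M=\infty$ to the other component, we get $\|(1-\Pi)\psi\|\leq3\sqrt\delta$. Let $\tau$ be the marginal of $\psi_1:=\Pi\psi/\|\Pi\psi\|$ on $A\otimes B$. Its support projection $Q$ has rank at most $k:=\operatorname{rank}\Pi$, where $\Pi$ is regarded as an operator on $\cH_{[1,2\ell]}$. Since $\|(1-Q)\psi\|^2\leq9\delta$, we have $\Tr[(\rho_A\otimes\rho_B)(1-Q)]\leq10\delta=:\theta^2$. So the $k$ largest eigenvalues of $\rho_A\otimes\rho_B$ have sum at least $1-\theta^2$.

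Let $\lambda_1\geq\lambda_2\geq\dots$ and $\mu_1\geq\mu_2\geq\dots$ be the eigenvalues of $\rho_A$ and $\rho_B$, with eigenvectors $a_i$ and $b_j$. Let $i_0$ and $j_0$ be maximal such that $\sum_{i\geq i_0}\lambda_i>\theta$ and $\sum_{j\geq j_0}\mu_j>\theta$. Then $i_0,j_0\leq d^\ell$. Order the pairs $(i,j)$ by decreasing $\lambda_i\mu_j$, and in case of ties by increasing $i+j$. The pairs with $i\geq i_0$, $j\geq j_0$ have total weight above $\theta^2$, so one of them is among the first $k$. Then so are all pairs with $i\leq i_0$, $j\leq j_0$. Hence $i_0j_0\leq k$.

Let $\rho_A'$ and $\rho_B'$ be the normalized truncations of $\rho_A$ and $\rho_B$ to $i\leq i_0$ and $j\leq j_0$, with eigenvalues $\lambda_i'$ and $\mu_j'$. We have $\|\rho_A'-\rho_A\|_1\leq2\theta$ and $\rho_A'\leq(1-\theta)^{-1}\rho_A$, and likewise for $B$. Thus $\|\rho_A'\otimes\rho_B'-\tau\|_1\leq C\sqrt\delta$. As $i_0j_0\leq k$, \eqref{E:Uhlmann} provides a unit vector $\psi_*\in A\otimes\ran\Pi\otimes B$ with marginal $\rho_A'\otimes\rho_B'$ and $\|\psi_*-\psi_1\|\leq C\delta^{1/4}$. It has the form
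$$\psi_*=\sum_{i\leq i_0,\,j\leq j_0}(\lambda_i'\mu_j')^{1/2}\,a_i\otimes u_{ij}\otimes b_j$$
with orthonormal $u_{ij}$. Choose orthonormal vectors $e_i\in\cH_{[1,\ell]}$ and $f_j\in\cH_{[\ell+1,2\ell]}$ and a unitary $U$ with $U(e_i\otimes f_j)=u_{ij}$. Then $U^*\psi_*$ is a product as required.

Finally, $\la H_A+H_B\ra_\psi\leq5$ and $\la H_A+H_B\ra_{\psi_*}\leq(1-\theta)^{-1}\la H_A+H_B\ra_\psi$. The rest of $H^M$ has norm at most $M+2$, and $\|\psi_*-\psi\|\leq C\delta^{1/4}$. Hence
$$\la H^M\ra_{\psi_*}\leq\la H\ra_\psi+CM\delta^{1/4}\leq E(H^M)+3\delta+CM\delta^{1/4}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T:main} for General Chains}\label{S:general}

We use the blocks and cells of Section \ref{S:setting} with $\ell$ from \eqref{E:param}. Let $K_j$ and $\Pi_j$ be the operators $K$ and $\Pi$ of block $j$, and let $b_j$ be the bond between the blocks $j$ and $j+1$. Conjugation by $\bigotimes_jU_j$ turns $\Phi$, up to constants, into $\sum_j(g_j+y_j)$, where
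$$g_j:=(U_jU_{j+1})^*\big(\min(K_j,M)+b_j\big)U_jU_{j+1},\qquad y_j:=U_j^*(K_j-M)_+U_j.$$
The operator $g_j$ acts on the cells $j-1,j,j+1$ and $\|g_j\|\leq M+1$. The operator $y_j$ acts on the cells $j-1,j$ and $0\leq y_j\leq4\ell$. For a finite interval $I$ of cells we define the largest possible energy gain in $I$,
$$\operatorname{gain}(I):=\max_{\chi\in\cH_I,\ \|\chi\|=1}\ \sum_j\big(\la g_j\ra_\Psi-\la g_j\ra_{\chi\otimes\phi_{I^c}}\big).$$
It is a continuous function of $|I|+4$ consecutive entries of the configuration.

\begin{lemma}\label{L:config}
There is a configuration such that $y_j\Psi=0$ for all $j$ and $\operatorname{gain}(I)\leq(|I|+1)\delta_1$ for all $I$.
\end{lemma}
\begin{proof}
Call a configuration admissible if $y_j\Psi=0$ for all $j$. The marginal of $\Psi$ on block $j$ is a product $\rho_{l_j}\otimes\rho_{r_j}$, so that this condition reads
\begin{equation}\label{E:adm}
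U_j(\supp\rho_{l_j}\otimes\supp\rho_{r_j})\subset\ran\Pi_j.
\end{equation}
One admissible configuration is obtained by taking each $\phi_j$ to be a product over $r_j$ and $l_{j+1}$, and letting $U_j$ map the resulting vector of block $j$ into $\ker K_j$. The admissible configurations which agree with this one for $|j|>R$ form a compact set. Choose one of them which minimizes $\sum_{|j|\leq R+1}\la g_j\ra_\Psi$. We prove the bound for $I=[i+1,k-1]$ with $-R\leq i<k\leq R$. The lemma then follows by taking a pointwise convergent subsequence as $R\to\infty$.

Put $A:=\supp\rho_{r_i}$ and $B:=\supp\rho_{l_{k+1}}$. Keep $\phi_j$ for $j\notin[i,k]$ and $U_j$ for $j\notin[i+1,k]$ fixed. Take the partial expectation of $\sum_{|j|\leq R+1}g_j$ in the fixed cells, compress to $A$ and $B$, and undo the conjugation by $U_{i+1},\dots,U_k$. On the tensor product of $A$, the blocks $i+1,\dots,k$ and $B$ this gives an operator
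\begin{equation}\label{E:multi}
\hat H=H_A+\hat b_i+\sum_{j=i+1}^k\min(K_j,M)+\sum_{j=i+1}^{k-1}b_j+\hat b_k+H_B.
\end{equation}
Here $\hat b_i$ and $\hat b_k$ have norm at most one and couple the ends to the adjacent sites. For each $\chi\in\cH_I$ the vector $U_{i+1}\cdots U_k(\phi_i\otimes\chi\otimes\phi_k)$ lies in this tensor product. So every competitor in $\operatorname{gain}(I)$ has energy at least $E(\hat H)$.

Regard everything to the right of block $i+1$ as the right end. Then $\hat H$ is, up to a constant, the operator $H^M$ of a $2\ell$-segment. Proposition \ref{P:split} yields $U$, $\alpha$ and $\beta$. Take $U$ as the new $U_{i+1}$ and $\alpha$ as the new $\phi_i$. Let $A'$ be the support of the marginal of $\beta$ on $r_{i+1}$, and compress $\hat H$ to the vectors $U(\alpha\otimes\beta')$ with $\beta'$ in the tensor product of $A'$ and the right end. All these vectors lie in $\ran\Pi_{i+1}$. The compression is again of the form \eqref{E:multi}, with left end $A'$ and one block less. Its lowest eigenvalue is at most $E(\hat H)+\delta_1$.

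After $k-i=|I|+1$ such steps, taking the last $\beta$ as the new $\phi_k$, we have a configuration of energy at most $E(\hat H)+(|I|+1)\delta_1$. It satisfies \eqref{E:adm} for $i<j\leq k$ by construction, and for $j=i$ and $j=k+1$ because the supports have not grown. Minimality gives the claim.
\end{proof}

In the rest of the construction we use only the weaker properties
\begin{equation}\label{E:weak}
\|y_j\Psi\|\leq\delta_1\ \text{ for all }j,\qquad\operatorname{gain}(I)\leq(|I|+2)\delta_1\ \text{ for }|I|\leq m_0:=\lceil\delta^{-1/16}\rceil+3.
\end{equation}

\begin{lemma}\label{L:correct}
Assume \eqref{E:weak}. There is an interaction $V'$ on the chain of cells, of range at most three and with $\|V'\|_0\leq CM\delta^{1/8}$, such that $\sum_j(g_j+y_j)+V'\equiv\sum_jG_j'$. Here $G_j'$ is null, acts on the cells $j-1,j,j+1$, has norm at most $C(M+\ell)$, and
$$\sum_jG_j'\geq-CM\delta^{1/16}N.$$
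\end{lemma}
\begin{proof}
Decompose
$$(g_j-\la g_j\ra_\Psi)\Psi=\sum_{\emptyset\neq Z\subset\{j-1,j,j+1\}}\xi_{j,Z}\otimes\phi_{Z^c},\qquad\xi_{j,Z}\in\bigotimes_{i\in Z}\phi_i^\perp,$$
and put $\xi_Z:=\sum_j\xi_{j,Z}$. For $\xi\in\bigotimes_{i\in Z}\phi_i^\perp$ let $v(\xi):=|\xi\ra\la\phi_Z|+|\phi_Z\ra\la\xi|$, an operator on $Z$ of norm $\|\xi\|$. The operators
$$g_j':=g_j-\la g_j\ra_\Psi-\sum_Zv(\xi_{j,Z}),\qquad y_j':=(1-P_{j-1}P_j)\,y_j\,(1-P_{j-1}P_j)$$
are null. They satisfy $\|g_j'\|\leq CM$, $y_j'\geq0$ and $\|y_j'-y_j\|\leq2\|y_j\Psi\|\leq2\delta_1$. We set
$$G_j':=g_j'+y_j',\qquad V':=-\sum_Zv(\xi_Z)+\sum_j(y_j'-y_j).$$

If $\xi_Z\neq0$, we use the competitor $\cos\theta\,\Psi-\sin\theta\,\|\xi_Z\|^{-1}\xi_Z\otimes\phi_{Z^c}$ in the gain of an interval of three cells containing $Z$. This gives
$$2\sin\theta\cos\theta\,\|\xi_Z\|-CM\sin^2\theta\leq5\delta_1.$$
With $\theta=\delta^{1/8}$ we get $\|\xi_Z\|\leq CM\delta^{1/8}$, and the bound on $V'$ follows.

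Now let $|I|=m_0$. By \eqref{E:weak} and the bound on $\xi_Z$, the compression of $\sum_jg_j'$ to $\cH_I\otimes\phi_{I^c}$ is at least $-Cm_0M\delta^{1/8}$. It annihilates $\Psi$, so it is also at least $-Cm_0M\delta^{1/8}N_I$. The terms disjoint from $I$ do not contribute to it. By \eqref{E:null} the four terms which meet both $I$ and $I^c$ contribute at most $CMN_{\partial I}$, where $\partial I$ consists of the first two and the last two cells of $I$. Hence, on $\cH_I$,
\begin{equation}\label{E:window}
\sum_{j:\ [j-1,j+1]\subset I}g_j'\geq-Cm_0M\delta^{1/8}N_I-CMN_{\partial I}.
\end{equation}
Summing over all translates of $I$, we obtain
$$(m_0-2)\sum_jg_j'\geq-CM\big(m_0^2\delta^{1/8}+1\big)N\geq-CMN.$$
Since $y_j'\geq0$, this proves the lemma.
\end{proof}

The last ingredient is the following stability result, which is proved in Section \ref{S:stab}.

\begin{proposition}\label{P:stab}
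Let $G=\sum_jG_j$, where $G_j$ is null, acts on the cells $j-1,j,j+1$ and has norm at most $\Lambda$. Assume $G\geq\gamma N$ with $\gamma>0$. Then $G$ is $\gamma$-gapped with ground state $\Psi$. Moreover, there is $\varrho'=\varrho'(\Lambda,\gamma)>0$ such that $G+W$ is $\frac\gamma2$-gapped for every interaction $W$ on the chain of cells with $\|W\|_0\leq\varrho'$.
\end{proposition}

To complete the proof of Theorem \ref{T:main}, choose $\delta:=C_2^{-1}\eps^{17}$ with a large absolute constant $C_2$. Then $\ell\leq c\eps^{-1156}$. Since $M\delta^{1/16}\leq C\delta^{1/17}$, Lemma \ref{L:correct} shows that $G_j:=G_j'+\frac\eps4N_j$ satisfies
\begin{equation}\label{E:final}
\sum_jG_j\geq\tfrac\eps5N.
\end{equation}
Let $V$ be the interaction obtained from $V'+\frac\eps4\sum_jN_j$ by undoing the conjugation. The image of $N_j$ acts on the blocks $j$ and $j+1$, and the image of each term of $V'$ acts on at most four blocks. So $V$ has range at most $8\ell$, and $\|V\|_0\leq\frac\eps2+CM\delta^{1/8}\leq\eps$.

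The conjugation is an automorphism which preserves the local operators. It takes $\Phi+V$ to $G$. It takes any $W$ to an interaction on the cells with norm at most $C\ell\|W\|_0$, because supports grow by at most $3\ell$ sites on each side. Hence (i) and (ii) follow from Proposition \ref{P:stab}.\hfill$\square$

\subsection{Proof of Theorem \ref{T:main} for Periodic Chains}\label{S:periodic}

Only the choice of the configuration changes. Let $z_j=(U_j,\phi_j)$ be given by Lemma \ref{L:config}, and put $w:=m_0+4$. Each quantity in \eqref{E:weak} is a continuous function of at most $w$ consecutive entries, with a modulus of continuity independent of the position. The entries lie in a compact space. Hence we find multiples $j_1,j_2$ of the period of $\Phi$ with $j_2-j_1\geq w$ such that $z_{j_1+i}$ and $z_{j_2+i}$ are as close as we wish for $0\leq i<w$.

Extend $(z_j)_{j_1\leq j<j_2}$ periodically. Up to a translation which preserves $\Phi$, any $w$ consecutive entries of the new configuration start in $[j_1,j_2)$ and are close to the old entries at the same place. The old configuration satisfies \eqref{E:weak} with the margin $\delta_1$, so the new one satisfies \eqref{E:weak}. The construction in Section \ref{S:general} now gives a periodic $V$.

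On a compatible ring with at least $m_0+4$ cells the inequalities \eqref{E:window} hold unchanged. Their sum over the ring gives \eqref{E:final}. Since $G\Psi=0$ and $N\geq1-|\Psi\ra\la\Psi|$, the claim on rings follows.\hfill$\square$

\subsection{Stability of the Gap, Proof of Theorem \ref{T:generic}}\label{S:stab}

We turn to Proposition \ref{P:stab}. After scaling, $\gamma=1$ and $\Lambda\geq1$. We merge $m$ consecutive cells into a \emph{group}, where $m=m(\Lambda)\geq4$ is fixed in Lemma \ref{L:step}. From now on interactions are indexed by intervals of groups. This multiplies $\|W\|_0$ by at most $m$. The operator $N$ still counts cells. By \eqref{E:null}, an interaction $D$ with null terms satisfies $\pm D\leq\|D\|_0N$.

\begin{lemma}\label{L:unique}
If $D$ has null terms and $\|D\|_0\leq\frac1{20}$, then $G+D$ is $(1-\|D\|_0)$-gapped with ground state $\Psi$.
\end{lemma}
\begin{proof}
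Let $T:=G+D\geq(1-\|D\|_0)N$. Then \eqref{E:gap} for $\Psi$ follows from $\la a^*[T,a]\ra_\Psi=\la a\Psi,Ta\Psi\ra$ and $N\geq1-|\Psi\ra\la\Psi|$.

Let $\omega$ be any ground state and $I$ a finite interval of groups. Let $\omega'$ arise from $\omega$ by replacing the state in $I$ by $\phi_I$, and $\omega''$ by replacing the state outside $I$ by $\phi_{I^c}$. Sum the ground state inequality over $a=|\phi_I\ra\la e_i|$, where $(e_i)$ is an orthonormal basis of $\cH_I$. This gives $\sum\omega(t)\leq\sum\omega'(t)$, with the sums running over the terms $t$ of $T$ which meet $I$. Also $\frac12\omega(N_I)\leq\sum\omega''(t)$. For a term inside $I$ we have $\omega'(t)=0$ and $\omega''(t)=\omega(t)$. Estimating the other terms by \eqref{E:null}, we get
$$\tfrac12\omega(N_I)\leq3\sum_{t\text{ meets }I\text{ and }I^c}\|t\|\min\big(1,\omega(N_{\supp t})\big).$$
The right hand side is bounded uniformly in $I$, so that $\omega(N):=\sum_j\omega(N_j)<\infty$. As $I$ increases to $\Z$, the contribution of the four terms of $G$ therefore tends to zero. We are left with $\frac12\omega(N)\leq6\|D\|_0\,\omega(N)$. Hence $\omega(N)=0$, and $\omega$ is the product state.
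\end{proof}

For an interval $Y$ let $Y^+$ be $Y$ enlarged by one group on each side. The next lemma makes a single term null up to a smaller remainder.

\begin{lemma}\label{L:step}
There are $m$, $w_0>0$ and $\Lambda_1\geq1$, depending only on $\Lambda$, with the following property. Let $D$ consist of null terms inside $Y$, with $\|D\|_0\leq\frac12$. Let $w$ be self-adjoint and supported in $Y$, with $\|w\|\leq w_0$. Then there is a unitary $u$ on $Y^+$ with $\|u-1\|\leq2\|w\|$ and
$$u^*(G+D+w)u\equiv G+D+D'+w',$$
where $D'$ and $w'$ are self-adjoint operators on $Y^+$, $D'$ is null, $\|D'\|\leq\Lambda_1\|w\|$ and $\|w'\|\leq\frac1{12}\|w\|$.
\end{lemma}
\begin{proof}
Put $T:=G+D\geq N/2$ and $\zeta:=(w-\la w\ra_\Psi)\Psi$. On the finite dimensional range of $P_{(Y^+)^c}$ we solve $P_{(Y^+)^c}T\xi_0=\zeta$ with $\xi_0\perp\Psi$. From $\|\xi_0\|^2\leq\la N\ra_{\xi_0}\leq2\|\xi_0\|\|w\|$ we get $\|\xi_0\|^2\leq\la N\ra_{\xi_0}\leq4\|w\|^2$.

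Let $I$ be $Y$ enlarged by $k$ cells on each side, $2\leq k\leq m-2$. Let $T_I$ be the sum of the terms of $T$ inside $I$, and let $\Gamma$ be the sum of the four $G_j$ which meet both $I$ and $I^c$. Each cell lies in the support of $\Gamma$ for at most four values of $k$. So we can choose $k$ with $\la N_{\supp\Gamma}\ra_{\xi_0}\leq C\|w\|^2/m$. Put $\xi:=P_{I^c}\xi_0$. By \eqref{E:null}, $\|\Gamma\xi_0\|+\|\Gamma\xi\|\leq C\Lambda m^{-1/2}\|w\|$. Since
$$\zeta=P_{I^c}T\xi_0=T_I\xi+P_{I^c}\Gamma\xi_0\qquad\text{and}\qquad T\xi=T_I\xi+\Gamma\xi,$$
we have $\|T_I\xi\|\leq C\Lambda\|w\|$ and $\|T\xi-\zeta\|\leq C\Lambda m^{-1/2}\|w\|$.

Regard $\xi$ as a vector in $\cH_I$, and set $L:=|\xi\ra\la\phi_I|-|\phi_I\ra\la\xi|$ and $u:=e^{-L}$. Then $\|L\|=\|\xi\|\leq2\|w\|$. The commutator
$$[T,L]=|T_I\xi\ra\la\phi_I|+|\phi_I\ra\la T_I\xi|+[\Gamma,L]$$
is supported in $Y^+$, has norm at most $C\Lambda\|w\|$, and maps $\Psi$ to $T\xi$. Hence
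$$R:=u^*(T+w)u-T=u^*wu-\int_0^1e^{tL}[T,L]e^{-tL}dt$$
is supported in $Y^+$ and differs from $w-[T,L]$ by at most $C\Lambda\|w\|^2$ in norm. Put
$$D':=(1-P_{Y^+})(R-\la R\ra_\Psi)(1-P_{Y^+}),\qquad w':=R-\la R\ra_\Psi-D'.$$
Then $\|D'\|\leq C\Lambda\|w\|$. The norm of $w'$ equals that of the component of $R\Psi$ orthogonal to $\Psi$. Thus $\|w'\|\leq C\Lambda(m^{-1/2}+\|w\|)\|w\|$, and we choose $m$ large and $w_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:stab}]
The first claim is Lemma \ref{L:unique} with $D=0$. For the second let
$$\sigma_0:=\|W\|_0\leq\min\Big(\frac{w_0}2,\frac1{384(1+3\Lambda_1)}\Big).$$
We list all intervals in rounds $n=0,1,\dots$. Round $n$ contains the subintervals of $[-n,n]$ not listed before, by increasing length. So each interval comes after its proper subintervals. After $k$ steps the interaction will be $G+D^{(k)}+W^{(k)}$, where $D^{(k)}$ has null terms and $W_X^{(k)}=0$ for the first $k$ intervals $X$. We start with $D^{(0)}=0$ and $W^{(0)}=W$.

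\emph{The step.} Let $Y$ be the next interval. Apply Lemma \ref{L:step} to $w=W_Y^{(k)}$ and to the terms of $D^{(k)}$ inside $Y$, and conjugate by the resulting $u=u_{k+1}$. We remove $w$, take $D'$ as the term of $D$ on $Y^+$, and add $w'$ to the term of $W$ on $Y^+$. It remains to treat the terms $t$ of $D^{(k)}$ and $W^{(k)}$ whose intervals $X\not\subset Y$ meet $Y^+$.
\begin{itemize}
\item[(a)] If $X\supset Y^+$, replace $t$ by $u^*tu$. Only terms of $W^{(k)}$ occur here, since no interval containing $Y$ has been treated earlier.
\item[(b)] Otherwise keep $t$, and add $u^*tu-t$ to the term of $W$ on $X\cup Y^+$. This contribution has norm at most $4\|w\|\|t\|$.
\end{itemize}
All contributions go to intervals which come after $Y$. In case (b) the interval $X$ contains an endpoint of $Y^+$, and $Y^+$ contains an endpoint of $X$. This is why no length factors appear in the following estimate.

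\emph{Bounds.} Let $s_X^{(k)}$ be $\|W_X\|$ plus the norms of all contributions added to $X$ in the first $k$ steps, and put $\sigma_k:=\sup_x\sum_{X\ni x}s_X^{(k)}$. For all $i\leq k$ we have
$$\|W_X^{(i)}\|\leq s_X^{(k)},\qquad\|D_{Y^+}^{(i)}\|\leq\Lambda_1s_Y^{(k)}.$$
The sum of these majorants over the intervals containing a given group is at most $(1+3\Lambda_1)\sigma_k$. Now sum the contributions (b) of the first $k+1$ steps over the pairs with $x\in X\cup Y^+$. If $x\in X$, the sum of $s_Y^{(k)}$ over the possible $Y$ is at most $6\sigma_k$. The intervals with $x\in Y^+$ have total weight at most $3\sigma_k$, and for each of them the sum over the possible $X$ is at most $2(1+3\Lambda_1)\sigma_k$. Therefore
$$\sigma_{k+1}\leq\sigma_0+\tfrac3{12}\sigma_k+48(1+3\Lambda_1)\sigma_k^2.$$
By induction $\sigma_k\leq2\sigma_0$ and $\|D^{(k)}\|_0\leq6\Lambda_1\sigma_0\leq\frac1{20}$, so that every step is allowed. Each term of $W^{(k)}$ eventually vanishes, and each term of $D^{(k)}$ eventually equals that of a limit $D$. By dominated convergence,
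\begin{equation}\label{E:limit}
[W^{(k)},a]\to0\quad\text{and}\quad[D^{(k)},a]\to[D,a]\qquad\text{for local }a.
\end{equation}

\emph{The limiting automorphism.} Put $\beta_k(a):=(u_1\cdots u_k)^*a\,u_1\cdots u_k$ and $\alpha_k:=\beta_k^{-1}$. For local $a$ the construction gives
\begin{equation}\label{E:intertwine}
\beta_k([G+W,a])=[G+D^{(k)}+W^{(k)},\beta_k(a)].
\end{equation}
The sequence $\alpha_k(a)$ converges because $\sum_k\|[u_k,a]\|<\infty$. To see that $\beta_k(a)$ converges, write it as $\sum_Xa_X^{(k)}$, starting from the single term $a$. In the step for $Y$ conjugate the terms with $X\supset Y^+$. For the other $X$ which meet $Y^+$, add $u^*a_Xu-a_X$ to the term on $X\cup Y^+$. In the latter case $Y^+$ contains an endpoint of $X$. Define majorants as above and let $\tau_k$ be their sum over all $X$. Then $\tau_{k+1}\leq\|a\|+48\sigma_0\tau_k$, so that $\tau_k\leq2\|a\|$. The term $a_X^{(k)}$ changes only in the finitely many steps with $Y^+\subset X$. Hence $\beta_k(a)$ converges by dominated convergence. The limits $\alpha$ and $\beta$ extend to mutually inverse automorphisms.

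\emph{Uniqueness.} Let $\omega$ be a ground state of $G+W$. Apply the ground state inequality to $\alpha_k(a)$ and use \eqref{E:intertwine} and \eqref{E:limit}. In the limit we find that $\omega\circ\alpha$ is a ground state of $G+D$. By Lemma \ref{L:unique}, $\omega=\omega_*:=\la\beta(\cdot)\ra_\Psi$.

\emph{Existence and gap.} Let $a$ be supported in $[-n,n]$ and let $k$ be the last step of round $n$. Then $a_k:=\beta_k(a)$ is supported in $[-n-1,n+1]$. The nonzero terms of $W^{(k)}$ which meet this interval contain one of its endpoints, so their sum $F_k$ has norm at most $4\sigma_0$. By \eqref{E:limit}, $[F_k,b]\to0$ for local $b$ as $n\to\infty$. Since $a_k$ converges in norm, $[W^{(k)},a_k]=[F_k,a_k]\to0$. By \eqref{E:intertwine} and Lemma \ref{L:unique},
$$\omega_*(a^*[G+W,a])=\lim_{n\to\infty}\la a_k^*[G+D^{(k)},a_k]\ra_\Psi\geq\tfrac12\big(\omega_*(a^*a)-|\omega_*(a)|^2\big).$$
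So $\omega_*$ is a ground state with gap at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
Let $\Phi$ be bounded and of range at most $r$. Merging $r$ consecutive sites into one turns $\Phi$ into a nearest neighbor interaction with terms of norm at most some $J>0$. This multiplies the norm $\|\cdot\|_0$ of any interaction by at most $r$. Apply Theorem \ref{T:main} to $\Phi/J$. On the original chain the perturbation satisfies
$$\|JV\|_p\leq J\eps\,(cr\eps^{-\kappa})^p\to0\qquad(\eps\to0),$$
where $c=c(d^r)$, and it is periodic if $\Phi$ is. By part (ii) and $\|\cdot\|_0\leq\|\cdot\|_p$, a whole ball around $\Phi+JV$ consists of gapped interactions. The union of these balls is open and dense in $\cB_p$, and likewise in $\cB_p^{\rm per}$.
\end{proof}

\section{Discussion}\label{S:discuss}

Estimate \eqref{E:final} is stronger than a gap, as it bounds the energy from below by the number of excited cells. This is what makes the stability proof work. Note also that Proposition \ref{P:split} needs locality only inside the window. The two ends may be arbitrary finite dimensional systems.

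The theorems exclude an open set of gapless interactions in $\cB_p$ and $\cB_p^{\rm per}$ for $p<1/\kappa$. They do not exclude one in a space of fixed range or for large $p$. In particular, they do not contradict \cite{PMN}, where the perturbing operator is fixed while its coupling is taken small. It would be interesting to know the largest $p$ for which Theorem \ref{T:generic} holds. We also do not claim that $V$ preserves the symmetries of $\Phi$. Its period comes from a compactness argument and may be much larger than its range.

One dimensionality is used throughout, since the energy across a cut has to be bounded. The method gives no information on higher dimensional lattices.

\section{Examples}\label{S:ex}

\subsection{The order of the gap}
The linear dependence on $\eps$ in Theorem \ref{T:main} cannot be improved. Take $\Phi=0$ and let $\omega$ be a ground state of any $V$ with $\|V\|_0\leq\eps$. Let $a$ be the cyclic shift in an eigenbasis of the marginal of $\omega$ on one site. Then $\omega(a)=0$, $a^*a=1$ and $\|[V,a]\|\leq2\eps$. Hence \eqref{E:gap} forces $\gamma\leq2\eps$.

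\subsection{Random and undecidable chains}
Theorem \ref{T:main} applies to every realization of a uniformly bounded random chain. In particular, the realizations which are almost surely gapless by \cite{Movassagh} lie, for bounded distributions, in a nowhere dense subset of $\cB_p$. Thus measure and category give opposite answers for disordered chains.

The theorem also applies, after normalization, to each member of the undecidable family of \cite{BCLP}. Whether or not the encoded machine halts, a periodic perturbation of strength $\eps$ produces a unique ground state with gap at least $\eps/5$. The bound on its range does not depend on the input of the machine.

\begin{thebibliography}{99}

\bibitem{AKLV} I. Arad, A. Kitaev, Z. Landau and U. Vazirani. An area law and sub-exponential algorithm for 1D systems. arXiv:1301.1162.

\bibitem{AKL} I. Arad, T. Kuwahara and Z. Landau. Connecting global and local energy distributions in quantum spin models on a lattice. \emph{J. Stat. Mech.}, 033301, 2016.

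\bibitem{Araki} H. Araki. On uniqueness of KMS states of one-dimensional quantum lattice systems. \emph{Comm. Math. Phys.} 44, 1975.

\bibitem{BCLP} J. Bausch, T. S. Cubitt, A. Lucia and D. P\'erez-Garc\'ia. Undecidability of the spectral gap in one dimension. \emph{Phys. Rev. X} 10, 031038, 2020.

\bibitem{BHarrow} F. G. S. L. Brand\~ao and A. W. Harrow. Product-state approximations to quantum states. \emph{Comm. Math. Phys.} 342, 2016.

\bibitem{BH} F. G. S. L. Brand\~ao and M. Horodecki. Exponential decay of correlations implies area law. \emph{Comm. Math. Phys.} 333, 2015.

\bibitem{BR} O. Bratteli and D. W. Robinson. \emph{Operator Algebras and Quantum Statistical Mechanics 2}. Springer, second edition, 1997.

\bibitem{BG} S. Bravyi and D. Gosset. Gapped and gapless phases of frustration-free spin-1/2 chains. \emph{J. Math. Phys.} 56, 061902, 2015.

\bibitem{CV} E. A. Carlen and A. Vershynina. Recovery map stability for the data processing inequality. arXiv:1710.02409.

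\bibitem{CL} L. Castilla-Castellano and A. Lucia. Instability of the undecidable behavior of the spectral gap in 1D. arXiv:2607.08686.

\bibitem{DB} A. M. Dalzell and F. G. S. L. Brand\~ao. Locally accurate MPS approximations for ground states of one-dimensional gapped local Hamiltonians. arXiv:1903.10241.

\bibitem{FP} J. Fr\"ohlich and A. Pizzo. Lie--Schwinger block-diagonalization and gapped quantum chains. arXiv:1812.02457.

\bibitem{Hastings} M. B. Hastings. An area law for one-dimensional quantum systems. \emph{J. Stat. Mech.}, P08024, 2007.

\bibitem{Huang} Y. Huang. Approximating local properties by tensor network states with constant bond dimension. arXiv:1903.10048.

\bibitem{HL} N. Hunter-Jones and M. Lemm. Two classes of quantum spin systems that are gapped on any bounded-degree graph. arXiv:2509.22438.

\bibitem{JL} I. Jauslin and M. Lemm. Random translation-invariant Hamiltonians and their spectral gaps. arXiv:2111.06433.

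\bibitem{Kishimoto} A. Kishimoto. On uniqueness of KMS states of one-dimensional quantum lattice systems. \emph{Comm. Math. Phys.} 47, 1976.

\bibitem{Knabe} S. Knabe. Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets. \emph{J. Stat. Phys.} 52, 1988.

\bibitem{Kosaki} H. Kosaki. Relative entropy of states: a variational expression. \emph{J. Operator Theory} 16, 1986.

\bibitem{LL} M. F. Lapa and M. Levin. Stability of ground state degeneracy to long-range interactions. arXiv:2107.11396.

\bibitem{Lemm} M. Lemm. Gaplessness is not generic for translation-invariant spin chains. arXiv:1903.00108.

\bibitem{Matsui} T. Matsui. Boundedness of entanglement entropy and split property of quantum spin chains. arXiv:1109.5778.

\bibitem{MZ} S. Michalakis and J. P. Zwolak. Stability of frustration-free Hamiltonians. \emph{Comm. Math. Phys.} 322, 2013.

\bibitem{Movassagh} R. Movassagh. Generic local Hamiltonians are gapless. \emph{Phys. Rev. Lett.} 119, 220504, 2017.

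\bibitem{Peierls} R. E. Peierls. \emph{Quantum Theory of Solids}. Clarendon Press, 1955.

\bibitem{Petz} D. Petz. Quasi-entropies for finite quantum systems. \emph{Rep. Math. Phys.} 23, 1986.

\bibitem{PMN} E. Plamadeala, M. Mulligan and C. Nayak. Perfect metal phases of one-dimensional and anisotropic higher-dimensional systems. arXiv:1404.4367.

\bibitem{VCLRW} F. Verstraete, J. I. Cirac, J. I. Latorre, E. Rico and M. M. Wolf. Renormalization-group transformations on quantum states. \emph{Phys. Rev. Lett.} 94, 140601, 2005.

\bibitem{Watrous} J. Watrous. \emph{The Theory of Quantum Information}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
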